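# A determinant proof of the reciprocity theorem for generalized monotone triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riegler proved that the polynomial counting monotone triangles with a prescribed bottom row, evaluated at an arbitrary integer vector, is a signed count of generalized monotone triangles. We give a short, self-contained proof. The rules for two consecutive rows, together with their sign, are encoded by one tridiagonal determinant. Each row of the matrix involves only one entry of the upper row, so the signed count is a polynomial by multilinearity.

## 1. The theorem

Consider triangular arrays of integers with rows of lengths $1,2,\dots,n$. If $l=(l_1,\dots,l_{r-1})$ is the row above $k=(k_1,\dots,k_r)$, we picture $l_j$ above and between $k_j$ and $k_{j+1}$.

The array is a *monotone triangle* if its rows are strictly increasing and consecutive rows satisfy $k_j\le l_j\le k_{j+1}$. Fischer [1] showed that the number of monotone triangles with bottom row $k_1<\dots<k_n$ is given by a polynomial $\alpha(n;k_1,\dots,k_n)$.

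For arbitrary integer rows, say that $l$ *fits above* $k$ if the following conditions of Riegler [7] hold for all applicable $j$.

- **(G1)** $\min(k_j,k_{j+1})\le l_j\le\max(k_j,k_{j+1})$.
- **(G2)** If $k_j\le k_{j+1}\le k_{j+2}$, then $l_j<l_{j+1}$.
- **(G3)** If $l_j=k_j>k_{j+1}$, then $l_{j-1}$ exists and equals $l_j$. If $k_j>k_{j+1}=l_j$, then $l_{j+1}$ exists and equals $l_j$.

The entry $l_j$ is a *newcomer* if $k_j>l_j>k_{j+1}$. The entries $l_j,l_{j+1}$ form a *sign-changing pair*, or just a *pair*, if $l_j=k_{j+1}=l_{j+1}$.

A *generalized monotone triangle* is a triangular array in which each row fits above the next. Let $\mathcal G_n(k)$ be the set of those with bottom row $k\in\mathbb Z^n$. It is finite by (G1). Let $\operatorname{sc}(A)$ be the total number of newcomers and pairs in $A$, and put

$$
F_n(k)=\sum_{A\in\mathcal G_n(k)}(-1)^{\operatorname{sc}(A)}.
$$

**Theorem** (Riegler [7, Theorem 1]). *For all $n\ge1$ and all $k\in\mathbb Z^n$, we have $\alpha(n;k)=F_n(k)$.*

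## 2. Previous proofs and what is new

Fischer and Riegler [4] proved the case of weakly decreasing $k$, and Jochemko and Sanyal [6] gave a geometric proof of that case.

Riegler [7] gave two proofs of the full theorem. The first is a long case analysis of a recursively defined summation operator. The second [7, §3] is the shortest previous proof known to me. It has four steps.

1. Write the recursion for $\alpha$ as an inclusion–exclusion sum of iterated sums, and extend it to all integer arguments.
2. Unfold this recursion into a signed count of a larger family of triangles with marked entries, due to Fischer [2].
3. Cancel terms by a sign-reversing involution on the marked triangles. The involution acts at the topmost violation of (G2), a choice that ensures it is well defined.
4. Identify the surviving triangles with $\mathcal G_n(k)$ by proving two inclusions.

The theorem also follows from the bijective proof of Fischer's operator formula by Fischer and Konvalinka [3]. Their row recursion [3, §5] uses signed bijections and a different auxiliary family, in which each entry of a row carries one of three arrows.

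**What is new** is the determinant identity in the Lemma below, and the proof that it gives. I have not found either in the literature. Steps 1–3 are replaced by two standard facts: determinants factor over triangular blocks, and they are multilinear in the rows. Step 4 becomes a short check on two rows. The proof needs no summation operator, auxiliary family of triangles, or involution. It uses no earlier result on monotone triangles, and it reproves the existence of $\alpha$.

Several ingredients are borrowed. The signed summation (1) and the comparison of polynomials on increasing arguments are used as in [1, 4, 7]. Summing a determinant row by row is a familiar way to count Gelfand–Tsetlin patterns. Gupta, Roy and Van Peski [5] use a different tridiagonal determinant as a weight for two ordinary interlacing rows, in a formula for Hall–Littlewood polynomials.

## 3. The proof

Write $[P]=1$ if the statement $P$ is true and $[P]=0$ otherwise. For integers $a,b,x$, put

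$$
\chi(a,b;x)=[a\le x\le b]-[a>x>b].
$$

For each integer $m\ge0$, choose a polynomial $S_m$ with $S_m(x+1)-S_m(x)=x^m$. Whether $a\le b$ or $a>b$, telescoping gives

$$
\sum_{x\in\mathbb Z}\chi(a,b;x)\,x^m=S_m(b+1)-S_m(a). \tag{1}
$$

Let $n\ge2$, $k\in\mathbb Z^n$ and $l\in\mathbb Z^{n-1}$. If $l$ fits above $k$, put $w(k,l)=(-1)^s$, where $s$ is the number of newcomers and pairs in $l$. Otherwise put $w(k,l)=0$.

Let $M(k,l)$ be the $(n-1)\times(n-1)$ tridiagonal matrix with entries

$$
M_{j,j-1}=[l_j=k_j],\qquad
M_{j,j}=\chi(k_j,k_{j+1};l_j),\qquad
M_{j,j+1}=[l_j=k_{j+1}].
$$

**Lemma.** *If $l$ has no three consecutive equal entries, then $w(k,l)=\det M(k,l)$.*

*Proof.* By hypothesis, no two pairs overlap. Call an entry of $l$ *single* if it belongs to no pair.

The entries $M_{j,j+1}$ and $M_{j+1,j}$ are both nonzero exactly when $(l_j,l_{j+1})$ is a pair. For every other $j$, the matrix is block triangular with respect to the cut between $j$ and $j+1$. Hence $\det M$ is the product of a factor $\chi(k_j,k_{j+1};l_j)$ for each single entry $l_j$, and a factor

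$$
\det\begin{pmatrix}[k_j\le k_{j+1}]&1\\ 1&[k_{j+1}\le k_{j+2}]\end{pmatrix}
=[k_j\le k_{j+1}\le k_{j+2}]-1
$$

for each pair $(l_j,l_{j+1})$. We compare these factors with the rules.

Condition (G3) says precisely that if $k_j>k_{j+1}$ and $l_j\in\{k_j,k_{j+1}\}$, then $l_j$ belongs to a pair. So entries in pairs always satisfy (G1) and (G3), while a single entry satisfies both exactly when its factor is nonzero.

Given (G1), the inequalities $k_j\le k_{j+1}\le k_{j+2}$ imply $l_j\le k_{j+1}\le l_{j+1}$. So (G2) fails at $j$ exactly when $(l_j,l_{j+1})$ is a pair whose factor is zero.

Thus $l$ fits above $k$ if and only if all factors are nonzero. In that case the factor is $-1$ for each pair and each newcomer (newcomers are always single), and $+1$ for every other single entry. ∎

*Proof of the Theorem.* We show by induction that $F_n$ is a polynomial function on all of $\mathbb Z^n$. We have $F_1=1$, so let $n\ge2$.

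No row fits above a row $l$ with three consecutive equal entries: by (G1) the two entries above them would be equal, which (G2) forbids. So $F_{n-1}(l)=0$ for such $l$. Removing the bottom row and applying the Lemma to all other $l$, we get

$$
F_n(k)=\sum_{l\in\mathbb Z^{n-1}}w(k,l)\,F_{n-1}(l)
=\sum_{l\in\mathbb Z^{n-1}}\det M(k,l)\,F_{n-1}(l). \tag{2}
$$

By induction, $F_{n-1}(l)$ is a linear combination of monomials $l_1^{m_1}\cdots l_{n-1}^{m_{n-1}}$. For fixed $k$, row $j$ of $M(k,l)$ depends only on $l_j$, and it is zero for all but finitely many $l_j$. Multilinearity therefore gives

$$
\sum_{l\in\mathbb Z^{n-1}}\det M(k,l)\;l_1^{m_1}\cdots l_{n-1}^{m_{n-1}}=\det N,
$$

where row $j$ of $N$ is obtained by multiplying row $j$ of $M$ by $l_j^{m_j}$ and summing over $l_j$. By (1), $N$ is the tridiagonal matrix with entries

$$
N_{j,j-1}=k_j^{m_j},\qquad
N_{j,j}=S_{m_j}(k_{j+1}+1)-S_{m_j}(k_j),\qquad
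N_{j,j+1}=k_{j+1}^{m_j}.
$$

These are polynomials in $k$. By (2), so is $F_n$.

Finally, suppose that $k$ is strictly increasing. Then $l$ fits above $k$ exactly when $l$ is strictly increasing and $k_j\le l_j\le k_{j+1}$ for all $j$. Such a row has no newcomers or pairs. Working upwards, we see that $F_n(k)$ is the number of monotone triangles with bottom row $k$.

A polynomial is determined by its values at strictly increasing integer vectors, because these include the arbitrarily large grids $\prod_{i=1}^n\{id,\,id+1,\dots,id+d-1\}$ for $d\ge1$. Hence $F_n=\alpha(n;\cdot)$. ∎

## 4. An example and two remarks

Nothing in this section is needed for the proof.

**Example.** Formula (2) gives $F_2(k)=k_2-k_1+1$ and

$$
F_3(k)=\tfrac12(k_2-k_1+1)(k_3-k_2+1)(k_3-k_1+2)-1.
$$

In particular $F_3(1,2,3)=7$, the number of $3\times3$ alternating sign matrices.

For $k=(4,2,1,3)$ and $l=(3,1,1)$,

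$$
M(k,l)=\begin{pmatrix}-1&0&0\\0&0&1\\0&1&1\end{pmatrix}.
$$

The newcomer $3$ and the pair $(1,1)$ each give a block of determinant $-1$, so $w(k,l)=1$. The other rows that fit above $k$ are $(2,2,1)$, $(2,2,2)$ and $(2,2,3)$, each of weight $-1$. Hence

$$
F_4(4,2,1,3)=F_3(3,1,1)-F_3(2,2,1)-F_3(2,2,2)-F_3(2,2,3)=-1+1-0-2=-2,
$$

in agreement with [7].

**The hypothesis of the Lemma cannot be dropped.** For $k=(0,1,1,2)$ and $l=(1,1,1)$ we have $w(k,l)=0$ but $\det M(k,l)=-1$. This is why $w$ is replaced by $\det M$ in (2) before $F_{n-1}$ is split into monomials.

**Relation to the earlier arguments.** Expanding $\det M$ along its last row recovers the recursion [7, (2.5)] for the summation operator. Expanding it completely recovers the inclusion–exclusion sum [7, (3.2)]. The cancellation carried out by Riegler's involution appears here as the vanishing of a $2\times2$ determinant with two equal rows.

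The saving comes from never making these expansions. The condition $l_j=k_{j+1}=l_{j+1}$, which couples neighbouring summation variables, is split between two different rows of $M$. The same determinant can then be factored to read off the combinatorial rules, and summed row by row to prove polynomiality.
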